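\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\FIXP}{\ensuremath{\mathsf{FIXP}}}
\newcommand{\FIXPA}{\ensuremath{\mathsf{FIXP}_a}}
\newcommand{\Stwo}{\ensuremath{\mathsf{S}_2^p}}
\newcommand{\PosSLP}{\ensuremath{\mathrm{PosSLP}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{The complexity of a trembling hand perfect equilibrium of a multi-player game: from exact computation to distance one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Approximating a trembling hand perfect equilibrium of an $n$-player game in strategic form, $n\geq 3$, to a precision given in binary is known to be \FIXPA-complete. We strengthen both the upper and the lower bound. Computing an \emph{exact} perfect, or even proper, equilibrium is \FIXP-complete under reductions that recover the solution coordinatewise by a polynomial time computable real function. Any polynomial size sequence of exact tests on such an equilibrium can be carried out in \FIXPA. On the other hand, it is already \FIXPA-hard to get within total variation distance $\delta$ of an equilibrium, for every constant $\delta<1/2$. The constant $1/2$ is optimal unless \PosSLP\ is in the second level of the polynomial hierarchy.
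\end{abstract}

\section{Introduction}

Selten's \emph{trembling hand perfect} equilibria \cite{Selten} and Myerson's \emph{proper} equilibria \cite{Myerson} are the two classical refinements of Nash equilibrium for games in strategic form. Both ask that an equilibrium survive small mistakes by the players, and both are defined by a limit in which the probability of a mistake tends to zero. This paper is about the cost of computing that limit in games with three or more players.

For Nash equilibria the picture is due to Etessami and Yannakakis \cite{EY}. Computing an exact equilibrium of a three-player game is complete for \FIXP, the class of problems whose solutions are Brouwer fixed points of algebraic circuits. Computing a profile within $\ell_\infty$-distance $\delta$ of an exact equilibrium, with $\delta$ given in binary, is complete for the discrete class \FIXPA. Etessami, Hansen, Miltersen and S{\o}rensen \cite{EHMS} proved that this approximation problem remains \FIXPA-complete for trembling hand perfect equilibria. Their theorem was extended to proper equilibria by Hansen and Lund \cite{HL18}, and to refinements for extensive form games by Etessami \cite{Etessami}, Hansen and Lund \cite{HL21}, and Zhang et al.\ \cite{Zhang}. For a given $\epsilon>0$, computing an exact $\epsilon$-perfect \cite{EHMS} or $\epsilon$-proper \cite{FHHH} equilibrium is in \FIXP.

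These results leave room on both sides. The upper bounds for the limit are all approximate. Each precision requires a new fixed point problem, and different precisions may lead to different equilibria. Nor does an approximation reveal the support of an equilibrium, since probabilities may be doubly exponentially small. Whether an exact perfect equilibrium can be computed in \FIXP\ was asked in \cite{EHMS}, and the corresponding question is open in the later work as well (see \cite{HL21}). The lower bound, in turn, is inherited from \cite{EY} and lets $\delta$ be exponentially small. For constant $\delta$, what \cite{EY} shows is hardness for the sum of square roots problem and for \PosSLP, the problem of deciding whether an arithmetic circuit computes a positive integer.

Our main result is that a single Nash equilibrium of a three-player game yields an exact perfect equilibrium, to every precision, in polynomial time. Throughout, games have integer payoffs written in binary, and $m$ is the total number of pure strategies.

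\begin{theorem}\label{thm-exact}
For any $n\geq3$, computing an exact trembling hand perfect equilibrium of an $n$-player game is \FIXP-complete under separable polynomial time reductions, and so is computing an exact proper equilibrium.

Specifically, from a game $\Gamma$ one can compute in polynomial time a three-player game $\Gamma'$, rationals $a_j,b_j$ and indices $\phi(j)$ such that, for every Nash equilibrium $z$ of $\Gamma'$,
\[
\bigl(h_\Gamma(a_jz_{\phi(j)}+b_j)\bigr)_{j=1}^m
\]
is a proper equilibrium of $\Gamma$. Here $h_\Gamma:\RR\to\RR$ is $2$-Lipschitz, and for rational $u$ the value $h_\Gamma(u)$ can be computed within $2^{-k}$ in time polynomial in $|\Gamma|$, $k$ and the size of $u$.
\end{theorem}

The conditions on $h_\Gamma$ make it a polynomial time computable real function in the sense of Ko and Friedman \cite{KF}. So Theorem~\ref{thm-exact} answers the question of \cite{EHMS} in the bit model of real computation. It does not answer the question in its literal form, which uses the linear reductions of \cite{EY} and amounts to asking for $h_\Gamma$ to be the identity.

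Digits alone do not decide equalities. Our second result is that exact tests come at no extra cost. A \emph{query} is a circuit with gates $+,-,*$ and exact sign tests, whose outputs are outcomes of tests.

\begin{theorem}\label{thm-query}
For any $n\geq 3$ the following task is \FIXPA-complete: given an $n$-player game $\Gamma$ and a query $Q$, output $Q(x^*)$ for some trembling hand perfect equilibrium $x^*$ of $\Gamma$. The special case of finding the support of such an equilibrium is \FIXPA-complete too. The same holds for proper equilibria and for Nash equilibria.
\end{theorem}

Queries can also ask for the exact sets of best responses, or for the true first $k$ binary digits of each probability. In particular, the partial computation and decision problems of \cite{EY} reduce to the approximation problem.

Our third result determines how coarse the approximation can be made before \FIXPA-hardness is lost. The total variation distance between two profiles is the largest total variation distance between corresponding mixed strategies.

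\begin{theorem}\label{thm-coarse}
Fix $n\geq3$, and consider the task of computing a rational profile within distance $\delta$ of a trembling hand perfect equilibrium of a given $n$-player game.
\begin{enumerate}
\item[(a)] In total variation distance, the task is \FIXPA-complete for every constant $0<\delta<1/2$.
\item[(b)] In total variation distance, for every constant $1/2\leq\delta<1$, the task is \PPAD-hard, but it is not \FIXPA-hard unless $\PosSLP\in\Stwo\subseteq\Sigma_2^p\cap\Pi_2^p$.
\item[(c)] In $\ell_\infty$-distance, the task is \FIXPA-complete for $\delta=m^{-\gamma}$, for every constant $\gamma>0$. For $\delta=m^{-o(1)}$ it is not even \PPAD-hard, unless every problem in \PPAD\ can be solved on inputs of length $N$ in time $2^{O(N^\gamma)}$ for every $\gamma>0$.
\end{enumerate}
The same holds for proper equilibria and for Nash equilibria.
\end{theorem}

\PosSLP\ lies in the counting hierarchy \cite{ABKM} and is not known to lie in the polynomial hierarchy. Theorems~\ref{thm-query} and~\ref{thm-coarse} together say that locating an equilibrium within distance $0.49$ is polynomial time equivalent to answering arbitrary exact queries about a proper equilibrium.

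\subsection{About the proof}

The proof in \cite{EHMS} replaces $\epsilon$ by a \emph{virtual infinitesimal}, a doubly exponentially small number obtained by repeated squaring. It justifies this by making Anderson's ``almost implies near'' principle \cite{Anderson} quantitative through quantifier elimination. We use both ideas, as well as the second, smaller infinitesimal of \cite{Etessami,HL18}. These tools give a fixed point near \emph{some} equilibrium. As equilibria may form a continuum, they give no control over which one. The new step is to force the fixed point to be near a member of a fixed finite set. The argument goes as follows.

\begin{enumerate}
\item In Section~\ref{sec-limit} we obtain proper equilibria as iterated limits of fixed points of a circuit $F(y,\epsilon,\eta)$.

\item In Section~\ref{sec-near} we shift each output of $F$ by an infinitesimal of its own. At a fixed point $y$ of the shifted map, each $y_j$ satisfies an algebraic relation with the infinitesimals. Their scales are so far apart that one monomial dominates the relation. Hence $y$ is near a proper equilibrium whose coordinates are roots of a univariate polynomial $P$. The point is that $P$ depends only on the game, so the distance can be made far smaller than the separation of the roots of $P$.

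\item In Section~\ref{sec-exact} we let $h_\Gamma$ round to a nearby root of $P$. Computing $P$ takes exponential time. But rounding changes only digits in exponentially late positions, so whenever $P$ is needed, exponential time is available. Also, sign tests on roots of $P$ have a gap, and so they can be performed by continuous gates. This gives Theorem~\ref{thm-exact} and a circuit whose fixed points contain the answer to a query as exact zeros and ones.

\item In Section~\ref{sec-hard} we take the query to be a Reed--Solomon encoding of the solution, and force one player to mix uniformly over the graph of the codeword. Error correcting codes were used by Rubinstein \cite{Rubinstein} to prove hardness of $\epsilon$-Nash equilibria. Here they protect the solution against an error in distance.
\end{enumerate}

\section{Definitions and Preliminaries}

\subsection{Game-theoretic notions}

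In an $n$-player game $\Gamma$, player $i$ has a set $S_i$ of $m_i$ pure strategies, and $m=\sum_im_i$. The game is given by its table of payoffs, of total bit length $|\Gamma|$. Rational payoffs can be scaled to integers. We write $D_\Gamma\subseteq[0,1]^m$ for the set of mixed strategy profiles, $U_i(x)$ for the expected payoff of player $i$, and $v_{ij}(x)$ for the expected payoff of player $i$ when playing $j\in S_i$ against $x_{-i}$. A profile $x$ is a \emph{Nash equilibrium} (NE) if $v_{ij}(x)\leq U_i(x)$ for all $i,j$.

Let $x$ be a profile in which all probabilities are positive. It is \emph{$\epsilon$-perfect} if $v_{ij}(x)<v_{il}(x)$ implies $x_{ij}\leq\epsilon$, and \emph{$\epsilon$-proper} if $v_{ij}(x)<v_{il}(x)$ implies $x_{ij}\leq\epsilon x_{il}$. A \emph{trembling hand perfect equilibrium} (PE) is a limit of $\epsilon_r$-perfect profiles with $\epsilon_r\to0$, and a \emph{proper equilibrium} is such a limit of $\epsilon_r$-proper profiles. Every proper equilibrium is a PE, and every PE is an NE. We therefore prove upper bounds for proper equilibria and lower bounds for NEs.

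We write $\norm{\cdot}$ for the $\ell_\infty$-norm, and ``within'' refers to this norm unless stated otherwise. For probability vectors $c,c'$ we let
\[
\TV(c,c')=\sum_j\max(0,c_j-c'_j)=1-\sum_j\min(c_j,c'_j),
\]
and for profiles $\TV(x,x')=\max_i\TV(x_i,x_i')$.

\subsection{Complexity theoretic notions}

A \emph{circuit} has binary gates from $\{+,-,*,\max,\min\}$ and rational constants. Its size counts its inputs, gates and outputs and the bits of its constants. A real-valued search problem is in \FIXP\ if from an instance one can compute, in polynomial time, a polytope, a circuit mapping the polytope to itself, and rationals $a_j,b_j$ and indices $\phi(j)$, such that the solutions are the vectors $(a_jy_{\phi(j)}+b_j)_j$ with $y$ a fixed point of the circuit in the polytope.

A \emph{separable polynomial time reduction} from one real-valued problem to another maps an instance $I$, in polynomial time, to an instance $J$ together with rationals $a_j,b_j$ and indices $\phi(j)$. For each solution $z$ of $J$, the vector $(h_I(a_jz_{\phi(j)}+b_j))_j$ must be a solution of $I$. Here $h_I:\RR\to\RR$ is $2$-Lipschitz, and a polynomial time algorithm, given $I$, a rational $u$, and $k$ in unary, computes $h_I(u)$ within $2^{-k}$. When $h_I$ is the identity this is an \emph{SL-reduction} \cite{EY}. A problem is \FIXP-complete under a type of reduction if it reduces to some problem in \FIXP\ and every problem in \FIXP\ reduces to it.

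For discrete search problems, a reduction is a pair of polynomial time maps $r_1,r_2$ such that $r_2(I,z)$ solves $I$ whenever $z$ solves $r_1(I)$. Hardness of discrete problems always refers to these reductions, as in \cite{EHMS}. The class \FIXPA\ consists of the discrete problems that reduce to approximating a solution of a \FIXP\ problem within a distance given in binary. It contains \PPAD. We use the following result.

\begin{theorem}[Etessami and Yannakakis \cite{EY}]\label{thm-EY}
Computing an exact NE of a three-player game is \FIXP-complete under SL-reductions. Computing a rational profile within a given distance of such an NE is \FIXPA-complete.
\end{theorem}

By adding players with a single strategy, hardness for three players carries over to every $n>3$.

A \emph{query} $Q$ is a circuit with integer constants, gates $+,-,*$, and \emph{test gates}. A test gate outputs $1$ if its argument is positive and $0$ otherwise. All outputs of $Q$ are test gates, and $|Q|$ denotes its size. Queries can simulate Boolean circuits. They can also compute the binary digits of $\lfloor2^kx_{ij}\rfloor$ by binary search.

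For an integer $a\geq0$ we write
\[
\sm{a}=2^{-2^a}.
\]
Both $\sm a$ and $1/\sm a$ are computed by circuits that square $a$ times. For a polynomial $g$, let $|g|_1$ be the sum of the absolute values of its coefficients. We call an integer polynomial $g$ \emph{$s$-bounded} if $\deg g\leq2^s$ and $|g|_1\leq2^{2^s}$. Every gate of a $\{+,-,*\}$-circuit of size $s$ with integer constants computes a $2s$-bounded polynomial. On $[0,2]^d$, an $s$-bounded polynomial has Lipschitz constant at most $\deg g\cdot|g|_1\cdot2^{\deg g}\leq1/\sm{s+2}$.

\section{Proper equilibria as limits of fixed points}\label{sec-limit}

A \emph{parametrized circuit} is a circuit $F(y,\epsilon,\eta)$ with integer constants that takes values in $[0,1]^d$ for all $y\in\RR^d$ and $\epsilon,\eta\in(0,1]$. Let $\Fix(\epsilon,\eta)$ be the set of fixed points of $F(\cdot,\epsilon,\eta)$. Let $L_\epsilon$ be the set of limits of convergent sequences $x^r\in\Fix(\epsilon,\eta_r)$ with $\eta_r\to0$. Finally, let $L(F)$ be the set of limits of convergent sequences $x^r\in L_{\epsilon_r}$ with $\epsilon_r\to0$.

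The following construction is a division-free variant of the one of Hansen and Lund \cite{HL18}.

\begin{lemma}\label{lem-game}
Given $\Gamma$, one can construct in polynomial time a parametrized circuit $F_\Gamma$, with $d=m$, such that every point of $L(F_\Gamma)$ is a proper equilibrium of $\Gamma$.
\end{lemma}

\begin{proof}
The circuit first maps $y\in\RR^m$ to a profile $x$. Put $\sigma_{i0}=0$, $\sigma_{im_i}=1$, and $\sigma_{ij}=\min(1,\sum_{l\leq j}\max(0,y_{il}))$ for $0<j<m_i$. Then $x_{ij}=\sigma_{ij}-\sigma_{i,j-1}$ defines a point of $D_\Gamma$, and $x=y$ if $y\in D_\Gamma$.

Let $\omega(u)=\max(\epsilon\eta,\min(\eta,\eta-u))$. This function is nonincreasing, equals $\eta$ for $u\leq0$, and equals $\epsilon\eta$ for $u\geq\eta$. Define
\[
w_{ij}=\prod_{r\in S_i}\omega\bigl(v_{ir}(x)-v_{ij}(x)\bigr),\qquad W_i=\sum_{j\in S_i}w_{ij}.
\]
Output $(i,j)$ of $F_\Gamma$ is $(1-W_i)x_{ij}+w_{ij}$, truncated to $[0,1]$.

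Suppose $\eta\leq1/m$. Since $(\epsilon\eta)^{m_i}\leq w_{ij}\leq\eta^{m_i}$, we have $0<W_i\leq1$. So the truncation has no effect, and the output lies in $D_\Gamma$. A fixed point is therefore a profile $x$ with
\[
x_{ij}=w_{ij}/W_i\geq\epsilon^m/m .
\]
Suppose in addition that $v_{il}(x)\geq v_{ij}(x)+\eta$. Each factor of $w_{ij}$ is then at most the corresponding factor of $w_{il}$, and for $r=l$ the two factors are $\epsilon\eta$ and $\eta$. Hence $x_{ij}\leq\epsilon x_{il}$.

Now let $x\in L_\epsilon$ be the limit of $x^r\in\Fix(\epsilon,\eta_r)$. All its probabilities are at least $\epsilon^m/m$. If $v_{il}(x)>v_{ij}(x)$, then $v_{il}(x^r)\geq v_{ij}(x^r)+\eta_r$ for large $r$, and so $x_{ij}\leq\epsilon x_{il}$. Thus all points of $L_\epsilon$ are $\epsilon$-proper, and the lemma follows. \qed
\end{proof}

\section{Almost implies near a root}\label{sec-near}

This section proves the following statement, which makes no reference to games.

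\begin{theorem}\label{thm-core}
There is a polynomial $p$ such that for every parametrized circuit $F$ of size $s$ there is a nonzero $p(s)$-bounded polynomial $P\in\ZZ[Y]$, computable from $F$ in time $2^{p(s)}$, with the following property. Given $F$ and an integer $T\geq0$, one can construct in time polynomial in $s$ and $T$ a circuit $G:[0,2]^d\to[0,2]^d$, each of whose fixed points is within $\sm T$ of a point of the finite set
\[
Z=\{x\in L(F)\mid P(x_1)=\dots=P(x_d)=0\}.
\]
\end{theorem}

We need only one fact from real algebraic geometry. It is the argument used in \cite{EHMS} to bound $\epsilon$, stated for general formulas.

\begin{lemma}\label{lem-threshold}
For every $w$ there is an integer $c$ such that the following holds for all $s\geq2$. Let $\Phi(u)$ be a first-order formula over the reals with one free variable, at most $s$ variables in all, and at most $w$ quantifier blocks in prenex form. Assume that its atoms are sign conditions on $s$-bounded polynomials. If $\Phi(u)$ holds for all sufficiently small $u>0$, then it holds for all $0<u\leq\sm{s^c}$.
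\end{lemma}

\begin{proof}
By quantifier elimination \cite[Theorem 14.16]{BPR}, a formula of this shape with degrees at most $\Delta\geq2$ and coefficients of bit size at most $\tau$ is equivalent to a quantifier-free formula with integer coefficients of bit size at most $\tau\Delta^{s^{O(w)}}$. In our case this bound is some $\tau'=2^{s^{O(w)}}$. By Cauchy's bound, a nonzero integer polynomial with coefficients of bit size at most $\tau'$ has no root in $(0,2^{-\tau'-1}]$. So the truth value of $\Phi$ is constant on that interval. \qed
\end{proof}

The next lemma is the usual counting proof that $k+1$ polynomials in $k$ variables are algebraically dependent.

\begin{lemma}\label{lem-dependence}
Let $g_0,\dots,g_k$ be $\sigma$-bounded polynomials in $k$ variables, and let $D=((k+1)2^\sigma)^k+1$. In time $2^{\poly(k,\sigma)}$ one can compute a nonzero $A\in\ZZ[X_0,\dots,X_k]$, of degree less than $D$ in each variable, with $A(g_0,\dots,g_k)=0$.
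\end{lemma}

\begin{proof}
The $D^{k+1}$ products $g_0^{e_0}\cdots g_k^{e_k}$ with $0\leq e_i<D$ have degree less than $(k+1)2^\sigma D$. They thus lie in a space of dimension at most $((k+1)2^\sigma D)^k<D^{k+1}$, and are linearly dependent. Their matrix of coefficients has dimensions and bit size $2^{\poly(k,\sigma)}$. Gaussian elimination finds an integer dependence in time polynomial in these quantities. \qed
\end{proof}

We can now define $P$.

\begin{lemma}\label{lem-P}
There is a polynomial $p$ such that, given a parametrized circuit $F$ of size $s$, one can compute in time $2^{p(s)}$ a nonzero $p(s)$-bounded $P\in\ZZ[Y]$ with the following property. Let $k=d+2$, and let $u_1,\dots,u_k\in(0,1]$ satisfy $u_{i+1}\leq u_i^{2^{p(s)}}$ for $i<k$. If $y\in[0,2]^d$ and
\[
y=F(y,u_1,u_2)+(u_3,\dots,u_k),
\]
then $|P(y_j)|\leq2^{2^{p(s)}}u_1$ for all $j$.
\end{lemma}

\begin{proof}
A \emph{branch} of $F$ selects one argument of each $\max$ and $\min$ gate. It turns $F$ into a tuple $(f_1,\dots,f_d)$ of $2s$-bounded polynomials in the $k$ variables $y,\epsilon,\eta$. There are at most $2^s$ branches, and at each input $F$ agrees with one of them.

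For each branch and each $j$, apply Lemma~\ref{lem-dependence} with $\sigma=2s+1$ to the $k+1$ polynomials
\[
y_j,\quad\epsilon,\quad\eta,\quad y_1-f_1,\quad\dots,\quad y_d-f_d.
\]
Write the result as $A=\sum_ea_e(X_0)X_1^{e_1}\cdots X_k^{e_k}$. Among the exponent vectors $e$ with $a_e\neq0$, let $e^*$ minimize $e_k$, subject to that $e_{k-1}$, and so on. Let $P$ be the product of the polynomials $a_{e^*}$ over all branches and all $j$. It is nonzero. It is computed in time $2^{\poly(s)}$, and it is $\poly(s)$-bounded. We take $p$ large enough to cover these bounds and to have $2^{p(s)}\geq kD$.

Let $y$ and $u$ be as in the statement, and fix $j$. Take the polynomial $A$ belonging to $j$ and to a branch that agrees with $F$ at $(y,u_1,u_2)$. Then
\begin{equation}\label{eq-relation}
\sum_ea_e(y_j)\,u^e=0,\qquad\text{where }u^e=u_1^{e_1}\cdots u_k^{e_k}.
\end{equation}
Consider $e\neq e^*$ with $a_e\neq0$, and let $i$ be the last index at which $e$ and $e^*$ differ. Then $e_i>e_i^*$, so
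\[
u^e/u^{e^*}\leq u_i\prod_{l<i}u_l^{-(D-1)}.
\]
For $i=1$ the right-hand side is $u_1$. For $i>1$ it is at most
\[
u_{i-1}^{kD-(k-1)(D-1)}\leq u_{i-1}\leq u_1 .
\]
Dividing (\ref{eq-relation}) by $u^{e^*}$ therefore gives $|a_{e^*}(y_j)|\leq2^D|A|_1u_1$. The product of the remaining factors of $P$ is at most $2^{2^{\poly(s)}}$ in absolute value on $[0,2]$. The bound follows after enlarging $p$, which only strengthens the hypothesis on $u$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm-core}.}
Take $p$ and $P$ from Lemma~\ref{lem-P}, and let $C=1/\sm{p(s)+2}$. Then $C$ bounds both the constant in that lemma and the Lipschitz constant of $P$ on $[0,2]$. We choose three infinitesimals in turn, using the following statements.
\begin{itemize}
\item $\Phi_1(\epsilon)$: every $x\in L_\epsilon$ with $\max_j|P(x_j)|\leq3C\epsilon$ is within $\sm T/2$ of a point of $Z$.
\item $\Phi_2(\eta)$, for fixed $\epsilon$: every point of $\Fix(\epsilon,\eta)$ is within $\epsilon$ of a point of $L_\epsilon$.
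\item $\Phi_3(t)$, for fixed $\epsilon$ and $\eta$: every $y\in[0,2]^d$ with $\norm{y-F(y,\epsilon,\eta)}\leq t$ is within $\epsilon$ of a point of $\Fix(\epsilon,\eta)$.
\end{itemize}
Each holds for all sufficiently small positive values of its argument. Otherwise there is a sequence of counterexamples along which the argument tends to zero, and by compactness we may assume that the sequence converges. Its limit lies in $Z$, in $L_\epsilon$, or in $\Fix(\epsilon,\eta)$, respectively. In each case the late terms of the sequence are then not counterexamples.

All three statements are first-order. The graph of $F$ is expressed with one existentially quantified variable per gate. Membership $x\in L_\epsilon$ says that for every $r>0$ there are $\eta\in(0,\min(r,1))$ and $x'\in\Fix(\epsilon,\eta)$ with $\norm{x-x'}<r$. Membership in $L(F)$ is expressed from $L_\epsilon$ in the same way. So the formulas have $O(s)$ variables, and their number of quantifier blocks is bounded by an absolute constant. A constant $\sm a$ is introduced by the atom $2^{2^a}u-1=0$, which is $(a+1)$-bounded.

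The atoms of $\Phi_1$ are $\poly(s,T)$-bounded. By Lemma~\ref{lem-threshold} there is $a_1=\poly(s,T)$, with $a_1\geq T+2$, such that $\Phi_1(\epsilon)$ holds for $\epsilon=\sm{a_1}$. With this $\epsilon$, the atoms of $\Phi_2$ are $\poly(s,T)$-bounded. So $\Phi_2(\eta)$ holds for $\eta=\sm{a_2}$, for some $a_2=\poly(s,T)$ with $a_2\geq a_1+p(s)$. In the same way, $\Phi_3(\sm{a_3})$ holds for some $a_3=\poly(s,T)$ with $a_3\geq a_2+p(s)$. The numbers $a_1,a_2,a_3$ are given by fixed polynomials in $s$ and $T$.

Put $t_l=\sm{a_3+(l-1)p(s)}$ for $l=1,\dots,d$, and define
\[
G(y)=F(y,\epsilon,\eta)+(t_1,\dots,t_d).
\]
This maps $[0,2]^d$ to itself. Its circuit is built in polynomial time by repeated squaring, without computing $P$.

Let $y$ be a fixed point of $G$. Lemma~\ref{lem-P}, with $u=(\epsilon,\eta,t_1,\dots,t_d)$, gives $|P(y_j)|\leq C\epsilon$ for all $j$. By $\Phi_3(t_1)$ and $\Phi_2(\eta)$ there is $x\in L_\epsilon$ with $\norm{y-x}\leq2\epsilon$. Hence $|P(x_j)|\leq3C\epsilon$ for all $j$. By $\Phi_1(\epsilon)$ there is $x^*\in Z$ with $\norm{x-x^*}\leq\sm T/2$. Finally $2\epsilon\leq2\sm T^4\leq\sm T/2$, so $\norm{y-x^*}\leq\sm T$. \qed

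\section{Proof of the main theorem and exact queries}\label{sec-exact}

In this section $s$, $P$, $Z$ and $G$ are those of Theorem~\ref{thm-core} for the circuit $F_\Gamma$. By Lemma~\ref{lem-game}, all points of $Z$ are proper equilibria of $\Gamma$.

\paragraph{Proof of Theorem~\ref{thm-exact}.}
Hardness is immediate from Theorem~\ref{thm-EY}, as every PE is an NE.

For the upper bound, apply Lemma~\ref{lem-threshold} to the statement that any two distinct real roots of $P$ differ by more than $4u$. We obtain $T=\poly(s)$, with $T\geq p(s)$, such that this holds for $u=\rho:=\sm T$. Let $G$ be the circuit for this $T$. Define
\[
\psi(v)=\begin{cases}v&\text{if }|v|\leq\rho,\\ \operatorname{sgn}(v)(2\rho-|v|)&\text{if }\rho\leq|v|\leq2\rho,\\0&\text{otherwise,}\end{cases}
\qquad\quad
h_\Gamma(u)=u-\sum_\alpha\psi(u-\alpha),
\]
where $\alpha$ ranges over the distinct real roots of $P$. The summands have disjoint supports. So $h_\Gamma$ is continuous and piecewise linear with slopes in $\{0,1,2\}$, and $|h_\Gamma(u)-u|\leq\rho$ for all $u$. Moreover $h_\Gamma(u)=\alpha$ whenever $u$ is within $\rho$ of a real root $\alpha$.

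A fixed point $y$ of $G$ is within $\rho$ of some $x^*\in Z$, and therefore
\[
(h_\Gamma(y_1),\dots,h_\Gamma(y_m))=x^*.
\]
The problem of finding a fixed point of $G$, given $\Gamma$, is in \FIXP. Theorem~\ref{thm-EY} thus supplies $\Gamma'$, $a_j$, $b_j$ and $\phi$ such that $(a_jz_{\phi(j)}+b_j)_j$ is a fixed point of $G$ for every NE $z$ of $\Gamma'$.

It remains to compute $h_\Gamma(u)$ within $2^{-k}$. If $k\leq2^T$, then $\rho\leq2^{-k}$ and we output $u$. Suppose $k>2^T\geq2^{p(s)}$. Then $P$ can be computed in time $k$, its degree and bit size are at most $k$, and $\rho$ has $O(k)$ bits. The real roots of an integer polynomial can be approximated in time polynomial in its degree, its bit size and the number of digits required \cite[Chapter 10]{BPR}. We approximate each of the at most $k$ roots within $2^{-k}/k$, and evaluate the formula for $h_\Gamma(u)$ in rational arithmetic. Since $\psi$ is $1$-Lipschitz, the error is at most $2^{-k}$. \qed

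\medskip

The next lemma gives the upper bound in Theorem~\ref{thm-query}. It is also the starting point of our lower bounds.

\begin{lemma}\label{lem-boolean}
Given a game $\Gamma$ and a query $Q$ with $o$ outputs, one can construct in polynomial time a circuit mapping $[0,2]^m\times[0,1]^o$ to itself such that every fixed point $(y,b)$ satisfies $b=Q(x^*)$ for some proper equilibrium $x^*$ of $\Gamma$.
\end{lemma}

\begin{proof}
Let $g$ be any $2|Q|$-bounded polynomial in $m$ variables. Consider the statement that every $x$ with $P(x_1)=\dots=P(x_m)=0$ and $g(x)>0$ satisfies $g(x)\geq u$. It concerns finitely many points, so it holds for small $u>0$. Lemma~\ref{lem-threshold} gives $a=\poly(s,|Q|)$, the same for all such $g$, with
\begin{equation}\label{eq-gap}
g(x^*)\leq0\quad\text{or}\quad g(x^*)\geq\sm a\qquad\text{for all }x^*\in Z.
\end{equation}
Obtain $\tilde Q$ from $Q$ by replacing each test gate with a circuit for
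\[
u\mapsto\max\bigl(0,\min(1,3u/\sm a-1)\bigr).
\]
This function is $0$ for $u\leq\sm a/3$ and $1$ for $u\geq2\sm a/3$. Let $G$ be the circuit of Theorem~\ref{thm-core} for $T=a+2|Q|+4$, so that $\sm T/\sm{2|Q|+2}\leq\sm a/3$. The required circuit is $(y,b)\mapsto(G(y),\tilde Q(y))$.

At a fixed point, $y$ is within $\sm T$ of some $x^*\in Z$, and $b=\tilde Q(y)$. We show by induction, in topological order, that each test has the same outcome in $\tilde Q(y)$ as in $Q(x^*)$. Replace all earlier tests by their common outcomes. The argument of the current test is then $g(y)$ in one computation and $g(x^*)$ in the other, for one and the same $2|Q|$-bounded polynomial $g$. By the Lipschitz bound, $|g(y)-g(x^*)|\leq\sm a/3$. By (\ref{eq-gap}) the outcomes agree. Hence $b=Q(x^*)$. \qed
\end{proof}

Approximating a fixed point of this circuit within $1/3$ and rounding gives $Q(x^*)$. So the task of Theorem~\ref{thm-query} is in \FIXPA. Querying binary digits shows that all tasks of Theorem~\ref{thm-coarse} with constant or inverse polynomial $\delta$ are in \FIXPA\ as well, as was known \cite{EHMS,HL18}. A query that ignores its input shows that \PosSLP\ is in \FIXPA.

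\section{Coarse approximation}\label{sec-hard}

\subsection{Equilibria that play a codeword}

Let $\mu\in\{0,1\}^K$, and let $q>K$ be a prime. We write $f_\mu(X)=\sum_{l=1}^K\mu_lX^{l-1}\in\FF_q[X]$, and let $c_\mu$ be the uniform distribution on the graph $\{(\xi,f_\mu(\xi))\mid\xi\in\FF_q\}\subseteq\FF_q^2$. The \emph{$k$-digit description} of a profile $x$ is the string of length $K=m(k+1)$ listing the integers $\lfloor2^kx_{ij}\rfloor$ in binary. From it one can compute a rational profile within $m2^{-k}$ of $x$, by giving each player's missing mass to that player's last strategy.

To make a player use a prescribed distribution we employ generalized matching pennies, a standard device in this area (see, e.g., \cite{DGP}).

\begin{lemma}\label{lem-imitate}
Let $c,e,\tau$ be probability vectors on the same finite set. Suppose that, among all probability vectors, $e$ maximizes $e\cdot(c-\tau)$ given $c$, and $c$ minimizes $c\cdot e$ given $e$. Then $c=\tau$.
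\end{lemma}

\begin{proof}
If $c\neq\tau$, then $e$ is supported on indices $j$ with $c_j>\tau_j\geq0$, so $c\cdot e>0$. There is also an index $l$ with $c_l<\tau_l$, and $e_l=0$. Putting all the mass of $c$ on $l$ gives the value $0$, contradicting minimality. \qed
\end{proof}

\begin{lemma}\label{lem-codegame}
Let a game $\Gamma$, an integer $k\geq1$ and a prime $q>m(k+1)$ be given. In time polynomial in $|\Gamma|$ and $q$ one can construct a three-player game $\Gamma'$ and a labelling of the pure strategies of its first player by points of $\FF_q^2$, with the following property. In every NE of $\Gamma'$, the label played by player 1 has distribution $c_\mu$, where $\mu$ is the $k$-digit description of some NE of $\Gamma$.
\end{lemma}

\begin{proof}
Let $M=\FF_q^2$. A query of polynomial size computes the $k$-digit description $\mu$ of its input, and then the indicator vector $qc_\mu\in\{0,1\}^M$. Apply Lemma~\ref{lem-boolean} to this query, and then Theorem~\ref{thm-EY}. We obtain a three-player game $\Gamma^0$ and a rational affine map $\Lambda$ into $\RR^M$ with the following property: for every NE $z$ of $\Gamma^0$ we have $\Lambda(z)=c_\mu$, with $\mu$ the $k$-digit description of an NE of $\Gamma$.

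Let $S^0_i$ and $u_i^0$ be the strategy sets and payoffs of $\Gamma^0$. In $\Gamma'$ the three players choose, respectively,
\[
(s_1,\beta',\alpha)\in S^0_1\times S^0_3\times M,\qquad(s_2,\alpha')\in S^0_2\times S^0_3,\qquad(s_3,\beta)\in S^0_3\times M.
\]
The label of $(s_1,\beta',\alpha)$ is $\alpha$. Identify pure strategies with unit vectors, and let $[\cdot]$ denote the indicator of an event. The payoffs are
\begin{align*}
u_1&=u_1^0(s_1,s_2,s_3)+[\beta'=\alpha']-[\beta'=s_3]-[\alpha=\beta],\\
u_2&=u_2^0(s_1,s_2,s_3)-[\alpha'=\beta'],\\
u_3&=u_3^0(s_1,s_2,s_3)+[\beta=\alpha]-\Lambda(s_1,s_2,\alpha')_\beta .
\end{align*}
Given a mixed profile of $\Gamma'$, let $z_i,c,e,c',e'$ be the marginal distributions of $s_i,\alpha,\beta,\alpha',\beta'$. Since $\Lambda$ is affine and the players randomize independently, the expected payoffs are
\begin{align*}
U_1&=U_1^0(z)+e'\cdot(c'-z_3)-c\cdot e,\\
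U_2&=U_2^0(z)-c'\cdot e',\\
U_3&=U_3^0(z)+e\cdot\bigl(c-\Lambda(z_1,z_2,c')\bigr).
\end{align*}
Player 1 controls $z_1,e',c$, player 2 controls $z_2,c'$, and player 3 controls $z_3,e$. Each player can set these marginals independently, and they occur in different terms of that player's payoff. So in an NE each marginal optimizes its own term.

It follows that $z$ is an NE of $\Gamma^0$. Lemma~\ref{lem-imitate}, applied to $c',e'$ and $z_3$, gives $c'=z_3$. Hence $\Lambda(z_1,z_2,c')=\Lambda(z)=c_\mu$ is a probability vector, and a second application of Lemma~\ref{lem-imitate} gives $c=c_\mu$. \qed
\end{proof}

The support of any NE of $\Gamma'$ reveals the graph of $f_\mu$, hence $\mu$, and hence a profile within $m2^{-k}$ of an NE of $\Gamma$. By Theorem~\ref{thm-EY}, finding the support of an NE is \FIXPA-hard. This completes the proof of Theorem~\ref{thm-query}.

To decode from a distant profile we use the algorithm of Guruswami and Sudan \cite{GS}. Given a set $B\subseteq\FF_q^2$ and an integer $t>\sqrt{K|B|}$, it lists all polynomials of degree less than $K$ whose graphs contain at least $t$ points of $B$, in time polynomial in $q$.

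\begin{lemma}\label{lem-decode}
Let $0<\delta<1$ and $\theta=(1-\delta)/2$, and let $q>K/\theta^3$ be prime. Given a rational distribution $c$ on $\FF_q^2$, one can list all $\mu\in\{0,1\}^K$ with $\TV(c,c_\mu)\leq\delta$ in time polynomial in $q$ and the size of $c$. If moreover $\delta<1/2$ and $q>K/(1-2\delta)$, there is at most one such $\mu$.
\end{lemma}

\begin{proof}
Let $B$ be the set of points to which $c$ gives mass at least $\theta/q$, so that $|B|\leq q/\theta$. If $\TV(c,c_\mu)\leq\delta$, then
\[
\sum_{\xi\in\FF_q}\min\bigl(c(\xi,f_\mu(\xi)),1/q\bigr)\geq2\theta.
\]
Points outside $B$ contribute at most $\theta$ to this sum, so at least $\theta q$ points of the graph of $f_\mu$ lie in $B$. As $(\theta q)^2>Kq/\theta\geq K|B|$, the Guruswami--Sudan algorithm lists $f_\mu$. We keep those entries of the list that have coefficients in $\{0,1\}$ and satisfy the distance bound.

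Distinct polynomials of degree less than $K$ agree in fewer than $K$ points. Under the additional assumptions, $\TV(c_\mu,c_{\mu'})\geq1-K/q>2\delta$ for $\mu\neq\mu'$, which gives uniqueness. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm-coarse}}

Membership in \FIXPA\ was shown in Section~\ref{sec-exact}. For constant $\delta$, a prime $q=O(K)$ as required by Lemma~\ref{lem-decode} exists by Bertrand's postulate, and is found by trial division.

\paragraph{Part (a).}
Suppose we are to approximate an NE of a three-player game $\Gamma$ within $\delta_0$. Choose $k$ with $m2^{-k}\leq\delta_0$, and construct the game $\Gamma'$ of Lemma~\ref{lem-codegame}. Let $x'$ be within total variation distance $\delta<1/2$ of an NE of $\Gamma'$. Passing to labels does not increase total variation distance. So the label distribution $c$ of $x_1'$ satisfies $\TV(c,c_\mu)\leq\delta$, where $\mu$ is the $k$-digit description of an NE of $\Gamma$. Lemma~\ref{lem-decode} recovers $\mu$, and from $\mu$ we get a profile within $\delta_0$ of that NE. Hardness follows from Theorem~\ref{thm-EY}.

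\paragraph{Part (b).}
It is \PPAD-hard to find, given a three-player game and $\epsilon>0$ in binary, a profile in which no player can gain more than $\epsilon$ by deviating \cite{DGP,CDT}. For a suitable polynomially bounded $k$, every profile within $m2^{-k}$ of an NE has this property. We proceed as in part (a). For $\delta<1$, Lemma~\ref{lem-decode} returns a list that contains the $k$-digit description of an NE. The required property can be checked in polynomial time, so we can find a solution by trying each entry. This proves \PPAD-hardness.

Now let $\delta\geq1/2$, and suppose that the task is \FIXPA-hard. Then \PosSLP\ reduces to it, by maps $r_1,r_2$. Let $I$ be an instance of \PosSLP, and let $m$ be the total number of pure strategies of the game $r_1(I)$. A \emph{half-profile} is a nonnegative vector $u\in\RR^m$ whose entries are multiples of $1/(2m)$ and sum to $1/2$ for each player. Half-profiles have polynomial size, and the sum of two of them is a profile.

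Let $x^*$ be an equilibrium of $r_1(I)$ of the required kind. Since $\sum_j\lfloor2mx^*_{ij}\rfloor\geq2m-m_i\geq m$ for each $i$, there is a half-profile $u^*\leq x^*$. For \emph{every} half-profile $u$ and every player $i$,
\[
\sum_j\min(u^*_{ij}+u_{ij},x^*_{ij})\geq\sum_ju_{ij}^*=1/2.
\]
So $u^*+u$ is within total variation distance $1/2$ of $x^*$, and $r_2(I,u^*+u)$ is the correct answer to $I$. Letting $u,u'$ range over half-profiles, we conclude that
\begin{align*}
I\in\PosSLP&\;\Longrightarrow\;\exists u\,\forall u':\ r_2(I,u+u')=1,\\
I\notin\PosSLP&\;\Longrightarrow\;\exists u'\,\forall u:\ r_2(I,u+u')=0.
\end{align*}
This is the definition of membership in $\Stwo$, a subclass of $\Sigma_2^p\cap\Pi_2^p$ \cite{RS}.

\paragraph{Part (c).}
Take the game $\Gamma'$ from part (a) for $\delta=1/4$, and let $m'$ be the number of pure strategies of its first player. Give this player new, strictly dominated strategies, with arbitrary labels, until the total number of pure strategies is some $m\geq(4m')^{1/\gamma}$. The other players get payoff $0$ when a new strategy is played. The new game has polynomial size and the same NEs. If $x'$ is within $\ell_\infty$-distance $m^{-\gamma}$ of an NE $x$, then
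\[
\TV(x_1,x_1')=\sum_j\max(0,x_{1j}-x'_{1j})\leq m'm^{-\gamma}\leq1/4,
\]
because only the old strategies contribute. We decode as in part (a).

For the second claim, let $\kappa$ be a positive integer, and consider the profiles whose probabilities are multiples of $1/\kappa$. There are at most $m^{n\kappa}$ of them. Every profile is within $1/\kappa$ of one of them, as is seen by rounding each player's partial sums down. So if $\kappa\geq1/\delta$, one of them is a valid output. If a \PPAD\ problem reduces to our task, we can solve it by applying $r_2$ to all these profiles and verifying the results. When $\delta=m^{-o(1)}$ we may take $\kappa=O(m^{\gamma'})$, for any fixed $\gamma'>0$. As $m$ is polynomial in the input length $N$, the running time is $2^{O(N^\gamma)}$ once $\gamma'$ is small enough in terms of $\gamma$. \qed

\medskip

The last argument runs in polynomial time when $\delta$ is constant. So unless all of \PPAD\ is solvable in polynomial time, part (a) has no analogue in $\ell_\infty$-distance.

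\section{Conclusion}

In the bit model, an exact trembling hand perfect or proper equilibrium is no harder to compute than an exact Nash equilibrium. The discrete versions of the problem, from arbitrary exact queries down to approximation within any constant total variation distance below $1/2$, are all \FIXPA-complete. The upper bounds use nothing about games beyond Lemma~\ref{lem-game}, and so they apply to the limit set $L(F)$ of any parametrized circuit.

We have not shown that an exact PE can be computed in \FIXP\ under SL-reductions. The class \FIXP\ is closed under reductions whose recovery map is an algebraic circuit \cite{BHH}. Our map $h_\Gamma$ can be evaluated in polynomial time and differs from the identity by a doubly exponentially small amount, but we know of no polynomial size circuit that computes it exactly. We also leave open whether approximation within total variation distance $\delta\in[1/2,1)$ is \FIXPA-hard under Turing reductions, which Theorem~\ref{thm-coarse}(b) does not exclude.

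\end{document}
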